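# A short proof of the classification of infinitesimally natural principal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte and Janssens proved that a principal bundle to which the vector fields of the base lift, by a Lie algebra homomorphism, is associated to the universal cover of a higher-order frame bundle. The lift is not assumed to be local or continuous. We give a short proof, including Janssens's bound on the order. One bracket identity yields both locality and finite order. Beyond the basic calculus of manifolds, we use only that a flat connection over a simply connected base is trivial.

## 1. The theorem

Let $M$ be a connected smooth manifold of dimension $n\ge1$. Let $G$ be a Lie group of dimension $d$, not necessarily connected, and let $\pi:P\to M$ be a principal $G$-bundle. Write $\mathfrak X_c(M)$ for the compactly supported vector fields on $M$, and $\mathfrak X(P)^G$ for the invariant vector fields on $P$. A *lift* is a Lie algebra homomorphism

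$$\sigma:\mathfrak X_c(M)\to\mathfrak X(P)^G\qquad\text{with}\qquad \pi_*\sigma(v)=v .$$

Nothing else is assumed about $\sigma$. The pair $(P,\sigma)$ is called an *infinitesimally natural* principal bundle. Throughout, put

$$k=3\ \text{ if }(n,d)=(1,2),\qquad k=d\ \text{ otherwise.}$$

The $k$-th order frame bundle of $M$ consists of the $k$-jets at $0$ of local diffeomorphisms $\mathbb R^n\to M$. Let $F$ be one of its connected components, and let $\widetilde F$ be the universal cover of $F$. Then $q:\widetilde F\to M$ is a principal bundle. Its structure group $H$, called $G(k,M)$ in [J2], consists of all lifts to $\widetilde F$ of the right translations of $F$.

The flow of $v\in\mathfrak X_c(M)$ acts on frames by composition, so $v$ induces an $H$-invariant vector field $\tilde v$ on $\widetilde F$. The Lie algebra homomorphism $v\mapsto\tilde v$ is the *canonical lift*. For any Lie group homomorphism $\rho:H\to G$, the fields $(\tilde v,0)$ descend to a lift on the associated bundle $\widetilde F\times_\rho G$, also called canonical.

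**Theorem (Lecomte, Janssens).** *For every lift $\sigma$ there are a Lie group homomorphism $\rho:H\to G$, unique up to conjugation, and an isomorphism of principal $G$-bundles over $M$,*

$$\widetilde F\times_\rho G\;\cong\;P,$$

*that carries the canonical lift to $\sigma$.*

This is the main theorem of Janssens's thesis [J2, §7.4.2], with the value of $k$ obtained in [J2, §7.2.3].

### Previous proofs

The theorem is the infinitesimal counterpart of the classification of natural bundles by Palais–Terng [PT] and Epstein–Thurston [ET]. I know of two proofs.

Janssens's proof [J1], [J2, §§7.2–7.4] has four stages.

1. Locality of $\sigma$ is deduced from the Shanks–Pursell description [SP] of the maximal ideals of $\mathfrak X_c(M)$.
2. Peetre's theorem [P] shows that $\sigma$ has locally finite order.
3. The order is bounded, following [ET], by listing the ideals of the algebra of polynomial vector fields on the line that vanish at $0$.
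4. The resulting map $J^kTM\to TP/G$ is shown to be a Lie algebroid morphism. It is then integrated by Lie's second theorem for algebroids.

Lecomte's earlier proof [L] treats vector fields of arbitrary support. For its description I rely on the comparison in [J2, §7.8]. By that account it resembles Janssens's proof, but it bases locality on results of Amemiya [A], obtains a different order bound, and integrates a foliation.

Related order bounds are known for vector bundles in the holomorphic category, assuming continuity [B], and in the algebraic category [BR]. They do not cover the smooth case.

### What is new

The contribution is the proof, not the statement.

- Stages 1 and 2 are replaced by one short lemma, applied to the kernel of $\sigma$ on a single fibre. There is no classification of maximal ideals or subalgebras, no Peetre theorem, and no estimate.
- Stage 3 is replaced by a dimension count along a filtration, with no list of ideals.
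- In stage 4 we keep Lecomte's idea of integrating a foliation, in the form of a flat connection. No algebroids or groupoids appear.

Identities that turn brackets into multiplication by functions are a known tool in the work of Amemiya [A], Grabowski [G] and Skryabin; see [GG, Lemma 1]. Our lemma is of this type. Step 1 below is close in spirit to the description of finite-codimensional subalgebras in [GG, §4]. None of these results is assumed.

## 2. Ideals of finite codimension

Fix $x\in M$. For $m\ge0$, let $A_m\subset\mathfrak X_c(M)$ consist of the fields whose $m$-jet at $x$ is zero. Thus $A=A_0$ is the Lie algebra of fields vanishing at $x$. It is a $C^\infty(M)$-module, and $[A_i,A_j]\subset A_{i+j}$.

**Proposition.** *Every Lie ideal $K\subset A$ of codimension at most $d$ contains $A_k$.*

The proof rests on the following lemma.

**Lemma.** *If $X\in K$ and $f\in C^\infty(M)$, then $(Xf)^4A\subset K$.*

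*Proof.* Put $W=(Xf)X$ and $a=Wf=(Xf)^2$. Both $W=[X,fX]$ and $fW=\frac12[X,f^2X]$ lie in $K$. Hence, for every $Z\in A$,

$$[W,fZ]-[fW,Z]=aZ+(Zf)W\in K .$$

Given $Y\in A$, take $Z=2aY-(Yf)W$. Then $Zf=a\,Yf$, so the displayed field equals $2a^2Y$. ∎

*Proof of the Proposition.* We extend local expressions near a point $y$ to $M$ by multiplying them by a bump function equal to $1$ near $y$. If $y\ne x$, we take the bump function to vanish near $x$.

**Step 1: $K$ contains $A_N$ for some $N$.**

Let $t_1,\dots,t_n$ be coordinates centred at any point $y\in M$. For each $i$, the $d+1$ fields $t_i\partial_i,\ t_i^2\partial_i,\dots,t_i^{d+1}\partial_i$ lie in $A$ and are linearly dependent modulo $K$. Therefore

$$\text{some }X_i\in K\text{ equals }p_i(t_i)\,\partial_i\text{ near }y,\text{ with }p_i\text{ a nonzero polynomial.}\tag{1}$$

First take $y\neq x$. Then $\partial_1\in A$. Bracketing $X_1$ with $\partial_1$ exactly $\deg p_1$ times gives a field $X\in K$ with $(Xt_1)(y)\ne0$.

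Suppose that $v\in A$ vanishes near $x$. By the previous paragraph and compactness, some finite sum $g$ of functions $(Xf)^4$, with $X\in K$, is positive on $\operatorname{supp}v$. The Lemma gives $v=g\cdot(v/g)\in K$. So

$$K\text{ contains every }v\in A\text{ that vanishes near }x.\tag{2}$$

Now take $y=x$ in (1), and put $g_i=(X_it_i)^4$. The Lemma gives $g_iA\subset K$. Near $x$, the function $g_i=p_i(t_i)^4$ is a power $t_i^{N_i}$ times a nonvanishing function.

Let $N=N_1+\dots+N_n$. Every monomial of degree $N+1$ is divisible by some $t_i^{N_i+1}$. So by Taylor's formula, each $v\in A_N$ agrees near $x$ with a sum $\sum_i g_iY_i$, where $Y_i\in A$. This sum lies in $K$, and so does $v-\sum_i g_iY_i$, by (2). Hence $A_N\subset K$.

**Step 2: brackets generate the leading terms.** We claim that

$$A_{i+j}=[A_i,A_j]+A_{i+j+1}\qquad\text{if } i\ne j,\ \text{ or if } i=j=1\text{ and }n\ge2.\tag{3}$$

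In coordinates, $A_m/A_{m+1}$ is the space of homogeneous polynomial fields of degree $m+1$. It is spanned by the fields $\ell^{m+1}\partial_b$, where $\ell$ is a linear form and $b$ is a vector with $\ell(b)=1$. Indeed, powers of linear forms span the homogeneous polynomials, and each hyperplane $\{\ell=1\}$ spans $\mathbb R^n$.

After a linear change of coordinates, such a field is $t^{m+1}\partial_t$. Now (3) follows from

$$(j-i)\,t^{i+j+1}\partial_t=[t^{i+1}\partial_t,\;t^{j+1}\partial_t]$$

and, when there is a second coordinate $u$,

$$t^3\partial_t=[t^2\partial_u,\;tu\,\partial_t]+2\,[t^2\partial_t,\;tu\,\partial_u].$$

**Step 3: counting dimensions.**

Let $L_m$ be the image of $A_m$ in $A/K$. By Step 1, the chain $L_0\supset L_1\supset\cdots$ reaches $0$. We must show that $L_k=0$.

Call $m$ a *repeat* if $L_m=L_{m+1}$. If $i$ is a repeat and $(i,j)$ is as in (3), then $i+j$ is a repeat, because

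$$L_{i+j}=[L_i,L_j]+L_{i+j+1}=[L_{i+1},L_j]+L_{i+j+1}=L_{i+j+1}.$$

Let $s$ be the first repeat. Then $\dim L_s\le d-s$, so $s\le d\le k$. Taking $(i,j)=(s,m-s)$ shows that every $m\ge s$ with $m\neq 2s$ is a repeat. The index $2s$ is a repeat as well in each of these cases:

- if $s=0$, trivially;
- if $s\ge2$, by taking $(i,j)=(s+1,s-1)$;
- if $s=1$ and $n\ge2$, by taking $(i,j)=(1,1)$.

In these cases the chain is constant from $s$ on. Hence $L_s=0$, and so $L_k=0$.

There remains the case $s=n=1$. Every $m\ge3$ is then a repeat, so $L_3=0$. If $d\ge2$, this suffices, since $k\ge3$. If $d=1$, then $k=1$ and $\dim L_1\le d-s=0$. ∎

## 3. Proof of the theorem

We use one standard fact [KN, Ch. II, §9].

> If a principal connection over a connected, simply connected manifold has involutive horizontal distribution, then it has a global horizontal section. Any two such sections differ by right multiplication by a constant element of the structure group.

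**The lift has order at most $k$.** Fix $x\in M$. If $v$ vanishes at $x$, then $\sigma(v)$ is tangent to the fibre $P_x$. So $v\mapsto\sigma(v)|_{P_x}$ is a homomorphism from $A$ to the $d$-dimensional Lie algebra of invariant vector fields on $P_x$. The Proposition, applied to its kernel, gives

$$j^k_xv=0\quad\Longrightarrow\quad\sigma(v)|_{P_x}=0.\tag{4}$$

For the canonical lift, and any $e\in\widetilde F$ over $x$,

$$j^k_xv\mapsto\tilde v(e)\quad\text{is an isomorphism }J^k_xTM\to T_e\widetilde F.\tag{5}$$

To see this, choose coordinates in which the frame underlying $e$ is the $k$-jet of the identity. Nearby frames are then polynomial maps of degree at most $k$. If $\varphi_\tau$ is the flow of $v$, then $\tilde v(e)=\frac{d}{d\tau}\big|_{0}\,j^k_0\varphi_\tau$ is the $k$-th Taylor polynomial of $v$.

**A flat connection.** Consider the principal $G$-bundle

$$q^*P=\{(e,p)\in\widetilde F\times P:\ q(e)=\pi(p)\}\longrightarrow\widetilde F .$$

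The fields $\hat v=(\tilde v,\sigma(v))$ are tangent to $q^*P$, since both components project to $v$. They are $G$-invariant and satisfy $[\hat v,\hat w]=\widehat{[v,w]}$. Put

$$D_{(e,p)}=\{\hat v(e,p):\ v\in\mathfrak X_c(M)\}.$$

The projection $D_{(e,p)}\to T_e\widetilde F$ is surjective by (5), and injective by (5) and (4). Thus $D$ is a $G$-invariant complement to the vertical bundle. It is smooth and involutive, because it has constant rank and is spanned by a Lie algebra of smooth vector fields. So $D$ is a flat principal connection.

A section $e\mapsto(e,\Psi(e))$ of $q^*P$ is the same as a smooth map $\Psi:\widetilde F\to P$ over $M$. It is horizontal exactly when

$$T\Psi\circ\tilde v=\sigma(v)\circ\Psi\qquad\text{for all }v\in\mathfrak X_c(M).\tag{6}$$

Since $\widetilde F$ is simply connected, such a $\Psi$ exists. It is unique up to right multiplication by a constant in $G$.

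**The homomorphism $\rho$.** Let $h\in H$. Since each $\tilde v$ is $H$-invariant, $e\mapsto\Psi(eh)$ is another map over $M$ satisfying (6). Hence there is a unique $\rho(h)\in G$ with

$$\Psi(eh)=\Psi(e)\rho(h)\qquad\text{for all }e\in\widetilde F.$$

Applying this formula twice shows that $\rho$ is a homomorphism. Fixing $e$ shows that $\rho$ is smooth. The map

$$\widetilde F\times_\rho G\to P,\qquad[e,g]\mapsto\Psi(e)g,$$

is therefore a well-defined morphism of principal $G$-bundles over $M$, and so an isomorphism. By (6) and the $G$-invariance of $\sigma(v)$, it carries the canonical lift to $\sigma$.

Finally, let $\Phi$ be such an isomorphism for another homomorphism $\rho'$. Then $e\mapsto\Phi[e,1]$ satisfies (6), so it equals $\Psi g$ for some $g\in G$. It follows that $\rho'=g^{-1}\rho\, g$. ∎

## 4. Two remarks

Neither remark is needed for the proof above.

**The exceptional value of $k$.** For $n=1$, the subspace $\mathbb R\,t^2\partial_t+A_3$ is an ideal of codimension $2$ in $A$ that does not contain $t^3\partial_t$. So for $(n,d)=(1,2)$ the Proposition would be false with $k=2$.

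**Arbitrary supports.** The theorem also holds in Lecomte's setting, where $\sigma$ is defined on all vector fields. Apply the theorem to the restriction of $\sigma$ to $\mathfrak X_c(M)$. It then suffices to prove (2) with $A$ and $K$ defined without any support condition. The Lemma holds there unchanged.

Choose a Riemannian metric, a proper smooth function $h:M\to\mathbb R$, and an embedding $(f_1,\dots,f_r):M\to\mathbb R^r$. Let $V_i\in A$ equal $\operatorname{grad}f_i$ outside a compact set. As in (1), there are nonzero polynomials $p_i$ with $X_i=p_i(h)V_i\in K$. Then $g=\sum_i(X_if_i)^4$ is positive outside a compact set $C$.

Let $\psi$ be a compactly supported smooth function equal to $1$ near $C$. If $v$ vanishes near $x$, then $\psi v\in K$ by the compactly supported case of (2), and $(1-\psi)v\in gA\subset K$. Hence $v\in K$.
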